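\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\eps{\varepsilon}\def\Om{\Omega}\def\om{\omega}\def\vp{\varpi}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cK{\mathcal K}\def\cM{\mathcal M}
\def\cA{\mathcal A}\def\cR{\mathcal R}\def\cL{\mathcal L}
\def\Zt{Z_{\rm tr}}\def\Zr{Z_{\rm rel}}\def\Zm{Z_{\rm main}}
\DeclareMathOperator{\sech}{sech}\DeclareMathOperator{\csch}{csch}
\begin{document}
\title{The quasi-ergodic hypothesis for the pendulum lattice.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper concerns the infinite lattice of pendula with the standard cosine coupling between nearest neighbors. In every dimension, and for every sufficiently small nonzero coupling, we prove that the flow has an orbit which is dense in the whole phase space.

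\section{The lattice and its motions.}

Place a pendulum at each site of $\Z^d$ and join neighboring bobs by weak springs:
\begin{equation}\label{main}
\ddot x_i+\sin x_i=\eps\sum_{j\sim i}\sin(x_j-x_i),\qquad i\in\Z^d .
\end{equation}
We write $p_i=\dot x_i$. The forces are bounded, Lipschitz and of finite range, so (\ref{main}) defines a continuous flow on $\mathcal X=(\T\times\R)^{\Z^d}$ with the product topology. For $\eps=0$ each energy $E_i=p_i^2/2-\cos x_i$ is conserved. For small $\eps\ne0$ we show that every finite group of pendula can pass from any state to any other.

\begin{thm}\label{T}
For each $d\ge1$ there is $\eps_0>0$ such that the following holds for $0<|\eps|<\eps_0$. Let $\Lambda\subset\Z^d$ be finite and let $\cU,\cV\subset(\T\times\R)^\Lambda$ be open and nonempty. Then there are $T>0$ and a solution of (\ref{main}), with all but finitely many pendula initially hanging at rest, such that
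$$(x_i,p_i)_{i\in\Lambda}(0)\in\cU,\qquad (x_i,p_i)_{i\in\Lambda}(T)\in\cV .$$
For finitely many pairs $(\cU,\cV)$ one can use the same $T$. Thus the flow on $\mathcal X$ is topologically transitive and topologically weakly mixing.
\end{thm}

The threshold $\eps_0$ does not depend on $\Lambda$, $\cU$ or $\cV$. The phases are prescribed along with the energies, and the accuracy is arbitrary at fixed $\eps$. The two states need not be near a separatrix. They may lie near the ground state, on KAM tori of the finite block, or in its chaotic zone.

\begin{cor}
Let $0<|\eps|<\eps_0$.
\begin{enumerate}
\item The points with a dense forward orbit are residual in $\mathcal X$. In particular, one solution realizes any prescribed sequence of finite energy patterns, in order and with any prescribed accuracies.
\item Every continuous first integral on $\mathcal X$ is constant.
\item Take a probability measure on $\mathcal X$ which has full support and is ergodic under translations, such as a high temperature Gibbs state. In almost every solution, each transition $\cU\to\cV$ occurs in a set of translates of $\Lambda$ of positive density.
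\end{enumerate}
\end{cor}

Indeed, 1 follows from Baire's theorem and 2 follows from 1. Statement 3 is the spatial ergodic theorem, applied to the nonempty open set of data which make the transition.

The existence of a dense orbit is the quasi-ergodic hypothesis of Ehrenfest and Birkhoff, which Fermi \cite{Fe} tried to deduce from the absence of first integrals; see Herman \cite{He}. Arnold \cite{A} found the basic mechanism of instability. Diffusion is now known for generic smooth convex systems \cite{KZ}, and a recent preprint \cite{Gu} treats generic analytic ones. Orbits with large closures have been obtained for specially constructed systems \cite{KS,NP,MS,FS}. None of these results applies to a given equation such as (\ref{main}).

For lattices, Kaloshin, Levi and Saprykina \cite{KLS} moved a lump of energy along any path in a ring of pendula with a localized coupling. Huang \cite{Hu} did so for an analytic coupling, and Giuliani and Guardia \cite{GG} for infinite lattices. In these works the coupling is designed for the purpose, and all but a few pendula stay upside down. On the side of stability there are localized invariant tori \cite{FSW} and bounds showing that transport is very slow \cite{DH}. Basko \cite{Ba} argued that Arnold diffusion should ultimately destroy localization in nonlinear chains. Theorem \ref{T} is a topological form of this expectation for (\ref{main}). We know of no earlier proof of transitivity for a standard nonlinear lattice of oscillators.

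We do not prove ergodicity. Our solutions contain very fast pendula outside $\Lambda$, and we give no bound on their energy or on $T$. However fast they are, each spring still exerts a force of at most $|\eps|$.

Several ingredients are borrowed. Fast rotors decouple from their neighbors, as in \cite{DH}, and their residual effect is Kapitza's potential \cite{AKN}. Homoclinic excursions are handled by Lin's method \cite{Li}. Combining such excursions with preservation of volume, in place of any knowledge of the inner dynamics, comes from \cite{Mo,GT,GLS}. Propagating Lie brackets along a chain is familiar from heat conduction \cite{EPR}. The results of \cite{GT,GLS} require a normally hyperbolic manifold. We have none, because the block to be steered may be more unstable than the pendulum which steers it. We replace normal hyperbolicity by a shadowing argument that uses waves arriving from far away.

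\subsection{A heuristic picture of the steering}

We enclose $\Lambda$ in a finite \emph{core} and turn part of the exterior into an apparatus.

\paragraph{Stage 1: coarse steering.} One pendulum, the \emph{striker}, waits upside down. It can make a full turn whenever a rotating pendulum, the \emph{clock}, passes the bottom. Each turn gives the core a kick of size $h^6$, where $h\ll1$. Since $\eps$ is small, the core expands at a rate at most slightly above that of the striker. We can therefore plan for a time $3N\log(1/h)$ at once, with $N$ large. The plans fit together with errors $h^N$. The volume of the reachable set is bounded, so at some moment it almost stops growing. It is then almost invariant under all kicks, and this forces it to spread over the phase space of the core.

\paragraph{Stage 2: fine steering.} The remaining errors are tiny, so they can be cancelled by waves weak enough to travel linearly. A chain carries only a narrow band of frequencies, while the core may have any frequencies. We therefore pass the waves through a row of fast rotors which multiplies them by $\cos^n\nu t$. The result is a train of sharp pulses, and such pulses control the linearization along every orbit of the core.

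\section{The proof of Theorem \ref{T}.}

We first build the apparatus and write down its averaged equations. We then find the solution as a fixed point. The lemmas used here are stated and proved in Sections \ref{sav}--\ref{str}. We write $X_F$ for the Hamiltonian vector field of $F$, and $\|\cdot\|$ for the supremum norm.

\subsection{Constructing the apparatus}\label{app}

For finite $G\subset\Z^d$ put
$$H_G=\sum_{i\in G}\Big(\frac{p_i^2}2-\cos x_i\Big)-\eps\sum_{\{i,j\}\subset G,\ i\sim j}\cos(x_i-x_j).$$
It suffices to find $G\supset\Lambda$ and an orbit of $H_G$ which makes the transition. Indeed, give the outside neighbors of $G$ a large velocity $p$, and start all other outside pendula at rest. Accelerations are bounded. Integration by parts then shows that, on a bounded time interval, the outside forces on $G$ have primitives of size $O(1/p)$. By Gronwall's inequality the motion on $G$ tends to that of $H_G$ as $p\to\infty$.

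Let $\Lambda\subset[-R,R]^d$. List the integer points $\mathbf m_1,\mathbf m_2,\dots$ of $[-R,R]^{d-1}$ with nonincreasing first coordinate. The core $\Gamma$ is the union of the rows
$$\{(s,\mathbf m_k):\ -R\le s\le R+2k\}.$$
We may assume that $\cU,\cV$ are balls in the phase space of $\Gamma$. The right ends of the rows are called \emph{ports}. From each port draw a ray in the direction $e_2$ (or $e_1$, if $d=1$). Draw one more ray from the site $*=(-R,0)$ in the direction $-e_1$. No two rays are adjacent, and each touches $\Gamma$ only at its origin.

The construction depends on an integer $m\ge3$, an absolute constant $N_1$ and a parameter $\Om\to\infty$. Set
\begin{equation}\label{par}
n=50m,\quad \ell=5n+2,\quad h=\Om^{-m},\quad W=h^{-N_1},\quad N=2N_1+700 .
\end{equation}
All time intervals will have length at most $h^{-7}$. The set $G$ consists of $\Gamma$ and the following sites.
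\begin{enumerate}
\item On the ray from $*$ we put $3m$ \emph{spacers}, the striker, $2m$ spacers and the clock, in this order. The clock also counts as a port, and its ray is the continuation of this one.
\item On the ray from each port $o$ we put one \emph{relay} $f$, followed by a \emph{transmitter} with sites labelled $1,2,\dots,\ell+\lceil h^{-8}\rceil$.
\end{enumerate}
We denote the states of the core, the striker and the clock by $w,y,c$, and put $z=(w,c)$. The state of a transmitter is $g$. The flow of the uncoupled core and clock is $\varphi^t$.

\subsection{The averaged equations}\label{red}

Let the relays rotate with speed $W$ and the transmitters with speed $2W$. Apply Lemma \ref{av} with large parameter $W$ and $M=3$, and pass to the rotating frames. Gravity on these sites disappears, as do the two springs at each relay. By Lemma \ref{av}(c) they are replaced by the potential
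\begin{equation}\label{rel}
W^{-2}\Big[\frac\eps2\cos x_o-\frac{\eps^2}2\cos(x_o-2x_f+x_1)-\frac\eps2\cos(x_1-2x_f)\Big].
\end{equation}
The number of sites is $O(h^{-8})$, and the momenta in the rotating frames will be $O(\Om)$. So the remainder is $O(W^{-3}h^{-C})$ with an absolute $C$. Fix $N_1=\max(2C+1,3000)$. The remainder is then at most $W^{-5/2}$. We start each relay at rest at $x_f=0$. It stays within $O(W^{-2}h^{-14})$ of that position, so we put $x_f=0$ in (\ref{rel}) and absorb the error into the remainder.

Next give the spacers rationally independent speeds $\Om a_i$, and give the transmitters the speeds described in Section \ref{str}. Apply Lemma \ref{av} again, with parameter $\Om$ and with $\Om^{-M}\le W^{-3}$. The normal form conserves the spacer momenta. We start them at $0$, so they remain $O(W^{-5/2}h^{-7})$. The other variables satisfy
\begin{equation}\label{eqs}
(\dot z,\dot y)=X_{\Zm+W^{-2}\Zr(\cdot,g)}+O(W^{-9/4}),\qquad \dot g=X_{\Zt}(g)+O(W^{-2}).
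\end{equation}
Here $W^{-2}\Zr$ collects the terms with exactly one factor from (\ref{rel}). The terms with no such factor form $\Zm(z,y)$ and the Hamiltonians $\Zt(g)$ of the separate transmitters.

Given orbits $\bar g(t)$ of the $\Zt$, set $K=\Zm+W^{-2}\Zr(\cdot,\bar g(t))$. Sort the terms of $\Zm$ according to which of $w,y,c$ they involve. Lemma \ref{av}(a),(b) gives
\begin{equation}\label{K}
K=K_0(w)+K_1(y)+K_2(c)+h^6P(w,y)+h^4Q(y,c)+h^{10}R(t,z,y),
\end{equation}
with the following properties. As $h\to0$, on compact sets and with all derivatives,
$$K_0\to H_\Gamma,\quad K_1,K_2\to \tfrac12p^2-\cos x,\quad P\to b_1\cos(x_y-x_*),\quad Q\to b_2\cos(x_y-x_c),$$
where $b_1b_2\ne0$. The functions $K_1,K_2,Q$ are even in the angles. The function $R$ is continuous in $t$ and locally bounded with all derivatives in $(z,y)$, uniformly in $t$ and $h$. We call any family (\ref{K}) with these properties \emph{admissible}.

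\subsection{A fixed point problem and its solution}

The constants are chosen in the following order.
\begin{enumerate}
\item Lemma \ref{ps}, with $N$ from (\ref{par}), gives $\eps_0$. Applied to slightly smaller balls than $\cU,\cV$, it gives a compact set $\cK$ which serves for all admissible families.
\item Lemma \ref{co}, applied to $\cK$, gives $\nu$, $n$, $C_1$ and a class of signals.
\item Lemma \ref{tr}, with $\delta=1/(2C_1)$, gives the transmitter speeds, the orbits $\bar g$ and a number $\sigma_1\in[h^{601},h^{599}]$.
\end{enumerate}
This determines $K$. For small $h$, Lemma \ref{ps} gives an approximate orbit $(\bar z,\bar y)$ of $K$ on $[0,T]$, leading from the first ball to the second. Put $\sigma=W^{-2}\sigma_1$. Note that $h^N+W^{-9/4}=O(h^{99}\sigma)$.

We look for a solution of the form
\begin{equation}\label{ans}
z=\bar z+\sigma\xi,\qquad (x_1,p_1)=(\bar x_1,\bar p_1)+\sigma_1(\zeta_1^o,\zeta_2^o)\quad\text{in the transmitter at }o .
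\end{equation}
The linear model for $Y=(\xi,\zeta_1^o,\zeta_2^o)$ is
\begin{equation}\label{lin}
\begin{aligned}
\dot\xi&=\mathsf B(t)\xi-\tfrac{\eps^2}2\textstyle\sum_o\zeta_1^o\cos x_o(t)\,\partial_{p_o}+v_0,\\
\dot\zeta_1^o&=\zeta_2^o+v_1^o,\qquad \dot\zeta_2^o=\cos^n(\nu t)\,u^o(t)+v_2^o .
\end{aligned}
\end{equation}
The coefficients are defined piecewise. On each interval $I_k=\{|t-k\pi/\nu|\le\pi/2\nu\}$ take an orbit of $\varphi^t$ which agrees with $\bar z$ at one moment. Then $x_o(t)$ is its angle at $o$, and $\mathsf B(t)$ is the matrix of its variational equation. This orbit is $o(1)$-close to $\bar z$ on $I_k$.

Our unknown is the list of right-hand sides $(v,e_y,e_g,e')$, continuous on each $I_k\cap[0,T]$ and, except for $v$, on all of $[0,T]$. We require
$$\|v\|\le1/C_1,\qquad \|e_y\|\le\sigma/\Om,\qquad\|e_g\|\le W^{-1}.$$
The entry $e'$ consists of the forces on the relays and the remainders in the spacer equations, with the bounds of Section \ref{red}. From such a list we build a curve.
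\begin{itemize}
\item Lemma \ref{co} gives signals $u^o$ and a solution of (\ref{lin}) with $\|Y\|\le1$. This defines the variables in (\ref{ans}).
\item Lemma \ref{ps}(ii), with forcing $e_y$, gives $y$. It satisfies $h^4\|y-\bar y\|=o(\sigma)$.
\item Lemma \ref{tr}, with forcing $e_g$, gives the other transmitter variables.
\item The relay and spacer variables are found by integration.
\end{itemize}
Substitute this curve into the true equations, and let the new list be the one that makes them agree with the equations just solved.

We check that the new list obeys the same bounds. Expand (\ref{eqs}) about $\bar z$ and use Lemma \ref{tr}(ii). The new $v_0$ is
$$o(1)+O\big(h^4+\sigma^{-1}h^4\|y-\bar y\|+\sigma^{-1}(h^N+W^{-9/4})\big)=o(1).$$
By Lemma \ref{tr}(i), the new $v_1,v_2$ are at most $\delta+O(W^{-2}/\sigma_1)<1/C_1$. By Lemma \ref{tr}(ii), the new $e_y$ is $O(\sigma\Om^{-2})$. The new $e_g$ is $O(W^{-2})$, and the bounds on $e'$ are those already established.

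We have thus mapped a closed convex set continuously into itself. For fixed $h$ the curves are uniformly Lipschitz, so the image is relatively compact. Schauder's theorem gives a fixed point, which is an exact orbit of $H_G$. On the core, the changes of variables are $o(1)$-close to the identity. So the orbit leads from $\cU$ to $\cV$. For finitely many pairs of balls, Lemma \ref{ps} provides a common $T$. This proves Theorem \ref{T}. \qed

\section{The averaging Lemma.}\label{sav}

After the shift $p\mapsto\Om a+p$, the Hamiltonians to be averaged have the form
$$H=\Om\,a\cdot p+\tfrac12|p|^2+\textstyle\sum_bU_b .$$
Each $U_b$ is a bounded multiple of $\cos x_i$ or $\cos(x_i\pm x_j)$, and each site occurs in a bounded number of them. A harmonic $e^{\mathrm ik\cdot x}$ is \emph{slow} if $k\cdot a=0$, and \emph{fast} otherwise. Let $\langle\cdot\rangle$ denote the slow part, and let $D=\Om\,a\cdot\partial_x$.

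\begin{lem}\label{av}
For every $M$, a symplectic change of variables $O(\Om^{-1})$-close to the identity brings $H$ to the form $\Om\,a\cdot p+\frac12|p|^2+Z+O(\Om^{-M})$. The estimates hold with any fixed number of derivatives. Their constants grow at most polynomially in $\max|p_i|$ and in the number of fast $U_b$, with exponents depending only on $M$ and the number of derivatives. Moreover:
\begin{enumerate}
\item[(a)] $Z$ is even in $x$ and has only slow harmonics. It consists of the slow $U_b$ and of terms attached to connected families of $j\ge2$ potentials $U_b$, with repetitions allowed and with at least one fast member. Such a term depends only on the sites of the family and is proportional to the product of its coefficients. Its harmonic is a sum of one harmonic from each member. It equals $\Om^{-(2j-2+s)}$ times a homogeneous polynomial of degree $s\ge0$ in $p$.
\item[(b)] Let the springs $-\eps\cos r_b$, $r_b=x_{b+1}-x_b$, $1\le b\le j$, form a path. Suppose that no sum $\sum\pm r_b$ over a proper subpath is slow. Then the term with $s=0$ attached to this family exerts on site $1$ the force
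\begin{equation}\label{chain}
\eps^j\big\langle\cos r_1\,D^{-2}\big(\cos r_2\,D^{-2}(\cdots D^{-2}\sin r_j)\big)\big\rangle .
\end{equation}
\item[(c)] The terms with $j=2$, $s=0$ add up to $\frac12\langle|\nabla D^{-1}U|^2\rangle$, where $U$ is the sum of the fast $U_b$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof.} Use finitely many steps of the Lie method \cite{AKN}. Each generating function is $D^{-1}$ applied to the fast part of the first term not yet normalized. Only finitely many harmonics occur, so there are no small divisors, and Taylor's formula gives the estimates. The generating functions are odd in $x$, so $Z$ is even.

A term built from $j$ potentials and $q$ kinetic terms $p_i^2/2$ contains $j+q-1$ Poisson brackets and as many factors $D^{-1}$. It vanishes unless the family is connected. Its degree in $p$ is $s=2q-(j+q-1)$, so $j+q-1=2j-2+s$. This proves (a). Evaluating the case $j=2$, $q=1$ gives Kapitza's formula (c).

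For (b), give each spring its own coefficient $\eps_b$, drop all other potentials, and compute modulo $\eps_1^2,\dots,\eps_j^2$. Only terms attached to the whole path survive in $Z$. Take the formal solution whose new momenta are initially zero. The mean of its $\dot p_1$ is the force in question. In the old variables, the part of $x_i$ proportional to $\eps_i\cdots\eps_j$, $i\ge2$, is purely oscillatory. By Newton's equations it equals $D^{-2}(\eps_j\sin r_j)$ for $i=j$. For $i<j$ it equals $D^{-2}$ applied to $\eps_i\cos r_i$ times the corresponding part of $x_{i+1}$. Substituting into $\dot p_1=\eps_1\sin(x_2-x_1)$ gives (\ref{chain}). \qed

\medskip
Along a row of spacers, the only slow sums have all signs equal. So (\ref{chain}) is a nonzero multiple of $\Om^{-2j+2}\sin(x_{j+1}-x_1)$. With $j=3m+1$ and $j=2m+1$, this gives the limits of $P$ and $Q$ in (\ref{K}).

\section{The striker Lemma.}

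Let $K$ be admissible. Fix $N\ge20$ and $\beta\in(0,1/10)$, and put
$$\tau=3N\log(1/h),\qquad\lambda=1-\beta,\qquad L=1+\beta .$$
The Hamiltonian $K_1$ has a saddle $y_s$ with linearization $\mathsf A$ and exponents $\pm\kappa$, where $\kappa\to1$. It has two homoclinic loops $\gamma_\pm$, parametrized so that the angle vanishes at $t=0$. Their angles tend to $\pm2\arctan\sinh t$ as $h\to0$.

A \emph{weight} is a function $\vp>0$ such that $\log\vp$ is $\lambda$-Lipschitz. Integrating the stable component forward and the unstable one backward gives the following fact.
\begin{quote}
(H) Let $\dot v=(\mathsf A+B(t))v+f$ on an interval, with $\|B\|$ small and $|f|\le\vp$. Suppose $|v|\le\vp$ at the finite ends and $v$ is bounded at the infinite ends. Then $|v|\le C\vp$.
\end{quote}

The clock will stay in a compact set of rotations. Let $(\theta,I)$ be action-angle variables of $K_2$, with $\theta=0$ at the bottom, frequency $\om(I)$ and flow $\varphi_c^t$. For $\gamma=\gamma_\pm$ define
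$$\cM(\theta,I)=\int_\R\big[Q(\gamma(t),\varphi_c^t(\theta,I))-Q(y_s,\varphi_c^t(\theta,I))\big]\,dt .$$
Changing the sign of all angles reverses time, so $\cM$ is even in $\theta$. For an exact pendulum rotating through $x=0$ at $t=0$, the Fourier series of the Jacobi functions give, with some $\varrho>0$,
$$\cos x={\rm const}+2\om^2\sum_{k\ge1}k\csch(k\varrho)\cos k\om t,\qquad \sin x=2\om^2\sum_{k\ge1}k\sech(k\varrho)\sin k\om t .$$
Hence, as $h\to0$,
$$\cM\to{\rm const}+4\pi b_2\om^3\sum_{k\ge1}k^2\Big[\csch(k\varrho)\csch\frac{\pi k\om}2\pm\sech(k\varrho)\sech\frac{\pi k\om}2\Big]\cos k\theta .$$
Every bracket is positive. So $\partial_\theta^2\cM(0,I)$ is bounded away from zero.

Let $z(t)$ and $e(t)$ be given on an interval, with bounded momenta and $|e|\le h^{10}$. Write the equation of the striker, with the extra forcing $e$, as
\begin{equation}\label{yeq}
\dot y=X_{K_1}(y)+G(t,y),\qquad G=O(h^4),
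\end{equation}
and set $G=0$ outside the interval. An \emph{itinerary} is a finite set of times $t_j$, at least $\tau$ apart, each with a choice of loop $\gamma_j=\gamma_\pm$. The data \emph{fit} it if, for $|t-t_j|\le\tau/2$, they are continuous and $c(t)$ is within $h^3$ of a rotation of $K_2$ having $\theta=0$ at $t_j$.

\begin{lem}\label{st}
Suppose that the data fit an itinerary and $h$ is small. Then (\ref{yeq}) has a unique solution on $\R$ which is close to $\gamma_j(t-t_j)$ for $|t-t_j|\le\tau/2$ and close to $y_s$ elsewhere. On these sets, respectively,
$$y=\gamma_j(t-t_j^*)+O(h^4)\quad\text{and}\quad y=y_s+O(h^4),$$
where $t_j^*=t_j+O(h^2)$ and
\begin{equation}\label{mel}
\int_{|t-t_j|\le\tau/2}(dK_1\cdot G)(t,\gamma_j(t-t^*_j))\,dt=O(\tau h^8).
\end{equation}
The solution is a $C^1$ function of the data. If a variation of the data satisfies $|\delta G|\le\vp$, then $|\delta y|\le Ch^{-4}\vp$, provided that $\vp$ is constant or that the itinerary has at most one element.
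\end{lem}

\noindent{\bf Proof.} Treat the $t_j^*$ as parameters near $t_j$. Between consecutive $t_j^*$, and on the two outer half-lines, solve (\ref{yeq}) near the half-loops, with angle zero at the finite ends. The linearization along each half-loop has an exponential dichotomy. Its decaying direction $\dot\gamma_j(0)$ is transverse to the boundary condition. So the Green's function is bounded by $Ce^{-\lambda'|t-s|}$ with $\lambda'=1-\beta/2$, uniformly in the length of the interval.

The implicit function theorem gives a unique solution, $O(h^4)$-close to the half-loops. A variation with $|\delta G|\le\vp$ changes it by $O(\vp)$. Also
$$\partial y/\partial t_j^*=-\dot\gamma_j(t-t_j^*)+O(h^4e^{-\lambda'|t-t_j|})\qquad(|t-t_j|\le\tau/2),$$
and this derivative is $O(e^{-\lambda'|t-t_j|})$ everywhere.

The pieces form a solution exactly when the jumps $\Delta_j$ of $K_1(y)$ at the times $t_j^*$ vanish. We have
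$$\Delta_j=K_1(y(t_j+\tau/2))-K_1(y(t_j-\tau/2))-\int_{|t-t_j|\le\tau/2}dK_1\cdot G\,dt .$$
The first two terms differ by $O(h^8)$, which gives (\ref{mel}). The same formula and its derivative give
$$\Delta_j=-h^4\om\,\partial_\theta\cM+O(h^6),\qquad \partial\Delta_j/\partial t_j^*=-h^4\om^2\partial_\theta^2\cM+o(h^4),$$
where $\cM$ is evaluated at $\theta=\om(t_j^*-t_j)$. The derivatives in $t_{j\pm1}^*$ are $O(e^{-\lambda\tau/2})=o(h^4)$. So the system $\Delta_j=0$ is diagonally dominant and has a unique solution, with $t_j^*-t_j=O(h^2)$.

A variation of $G$ changes $y(t_j^*\pm0)$, and hence $\Delta_j$, by $O(\vp(t_j))$. In both cases of the lemma it therefore moves $t_j^*$ by $O(h^{-4}\vp(t_j))$. The last assertion follows. \qed

\section{The pseudo-orbit Lemma.}

\begin{lem}\label{ps}
For $d\ge1$ and $N\ge20$ there is $\eps_0\in(0,1/30d)$ with the following property. Let $0<|\eps|<\eps_0$, and let $\cU,\cV$ be balls in the phase space of a core $\Gamma$. There is a compact set $\cK$ such that, for every admissible family and all small $h$, there is a curve $(\bar z,\bar y)$ on an interval $[0,T]$, $T\le h^{-7}$, satisfying:
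\begin{enumerate}
\item[(i)] $\bar z(t)\in\cK$, $\bar w(0)\in\cU$, $\bar w(T)\in\cV$, and Hamilton's equations for $K$ hold with error at most $h^N$.
\item[(ii)] Let $z,e$ be continuous, with $\|z-\bar z\|,\|e\|\le h^{11}$. Then the equation of the striker along $z$, with extra forcing $e$, has a solution depending continuously on $(z,e)$, and
$$\|y-\bar y\|\le C\big(\|z-\bar z\|+h^{-4}\|e\|+h^{N-4}\big).$$
\end{enumerate}
For finitely many pairs of balls, $T$ can be taken the same.
\end{lem}

\noindent{\bf Proof.} Let $\Xi$ denote any factor bounded by a constant times $(\tau e^{\beta\tau})^{C}$, with $C$ absolute. Finitely many such factors occur below. Fix $\beta=\beta(N)$ so small that all of them are $O(h^{-1/4})$, and put $\eps_0=\beta/3d$.

The Hessian of the potential of $H_\Gamma$ has norm at most $1+4d|\eps|$. So the symmetric part of $DX_{K_0+K_2}$ has norm at most $1+2d|\eps|+o(1)\le L$. Thus solutions separate at rate at most $L$, whatever the size of $\Gamma$. This is where the smallness of $\eps$ is essential.

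Fix $E$ such that $E-1$ exceeds both the maximum of the potential of $H_\Gamma$ and the values of $H_\Gamma$ on $\cU\cup\cV$. The clock will have energy near a large number $E_c$. Constants may depend on $E_c$ and on the family $K$, except for those denoted $C_0$.

\paragraph{Step 1: windows.} Write $\dot z=X_{K_0+K_2}(z)+\mathcal N(t,z,y)$. The field $\mathcal N$ and its derivatives are $O(h^4)$, and its $w$-component is $O(h^6)$. A \emph{window} is a translate of $[-2\tau,2\tau]$. Choose an anchor $t_\circ\in\{-\tau,0,\tau\}$ and a value $z_\circ$. Choose either the empty itinerary, or a loop and one time $|t_1|\le E_c$ at which the rotation through $c_\circ$ has $\theta=0$.

Given a curve $z$ which fits this itinerary, find $y$ by Lemma \ref{st}. Then solve
$$\dot{\tilde z}=X_{K_0+K_2}(\tilde z)+\mathcal N(t,z,y),\qquad\tilde z(t_\circ)=z_\circ .$$
The new clock is within $O(h^4\tau^2)$ of the rotation, so $\tilde z$ fits again. Use the weight $\vp=e^{\lambda|t-t_\circ|}$. If $|\delta z|\le\vp$, then $|\delta y|\le C\vp$ by Lemma \ref{st}, and $|\delta\tilde z|\le\Xi h^4\vp$ by Gronwall's inequality. So $z\mapsto\tilde z$ is a contraction.

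Its fixed point is an exact orbit of $K$ on the window and depends $C^1$ on $z_\circ$. We call it \emph{quiet} if the itinerary is empty, and \emph{struck} otherwise. By uniqueness, the maps between its $z$-values at different anchors are injective, once the loop and the passage of the clock are specified.

\paragraph{Step 2: matching.} Take two solutions on windows centered $2\tau$ apart, with the same value of $z$ at the midpoint $t_\circ$ between the centers. For $|t-t_\circ|\le\tau/2$ both strikers are near $y_s$. Let $D_0$ be the supremum of $|\Delta z|/\vp$ on this interval. By (H) and Gronwall's inequality,
$$|\Delta y|\le C(e^{-\lambda\tau/2}+h^4D_0)\vp,\qquad D_0\le\Xi h^4(D_0+e^{-\lambda\tau/2}).$$
Hence the solutions differ by $O(e^{-\lambda\tau/2})=o(h^N)$ for $|t-t_\circ|\le1$, and we can glue them there with error $o(h^N)$.

A chain of such solutions is a curve satisfying Hamilton's equations with error at most $h^N$. Extend it over the outer parts of its first and last windows. Its $y$-component is then the solution in Lemma \ref{st} for its own data. That lemma, with a constant weight, gives (ii). It remains to find a chain from $\cU$ to $\cV$.

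\paragraph{Step 3: Jacobians.} We claim that the maps of Step 1 have Jacobian $1+O(\Xi h^8)$. For struck solutions we use only the anchors $\pm\tau$.

Let $(\mathsf u,\mathsf s)$ be symplectic coordinates which diagonalize $\mathsf A$. On our family of solutions, the sum of the symplectic form in $z$ and $d\mathsf u\wedge d\mathsf s$ does not depend on $t$. In the coordinates $z_\circ$, its top power is $1\pm\{\mathsf u(t_\circ),\mathsf s(t_\circ)\}$ times the standard volume. So it suffices to estimate this bracket. A unit variation of $z_\circ$ gives $|\delta z|,|\delta y|\le\Xi\vp$, and hence $|\delta\mathcal N|\le\Xi h^4\vp$.

Suppose that only $w_\circ$ varies. Then $|\delta c|\le\Xi h^4\vp$, so $|\delta G|\le\Xi h^6\vp$ and $|\delta y|\le\Xi h^2\vp$. On one side of $t_\circ$ there is no strike, and there $\delta\dot y=\mathsf A\delta y+O(\Xi h^6\vp)$. Integrating from that side shows that one of $\delta\mathsf u(t_\circ)$, $\delta\mathsf s(t_\circ)$ is $O(\Xi h^6)$. So the $w$-part of the bracket is $O(\Xi h^8)$.

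Suppose that only $c_\circ$ varies. Then $|\delta w|\le\Xi h^4\vp$. Rotations separate linearly, so $|\delta c|\le\Xi(1+h^4\vp)$. Since $1+h^4\vp$ is a weight, $\delta y$ obeys the same bound. Now (H) on $|t-t_\circ|\le\tau/2$ gives $|\delta y(t_\circ)|\le\Xi h^4$. So the $c$-part is also $O(\Xi h^8)$.

\paragraph{Step 4: the effect of a strike.} Let $(z^0,y^0)$ be the quiet solution with $z^0(0)=z$. Fix a loop $\gamma$ and a passage time $t_1=t_1(c)$. Let $S^\mp z$ be the $z$-value at time $0$ of the struck solution which agrees with $z^0$ at time $\mp\tau$. We claim that $|S^\pm z-z|\le\Xi h^4$, and that the $w$- and $\theta$-components of $S^-z-S^+z$ are
\begin{align}
\Delta w&=h^6\int_{-\tau}^\tau\Phi(t)^{-1}\big[X_P(w^0(t),\gamma(t-t_1))-X_P(w^0(t),y_s)\big]dt+o(h^6),\label{dw}\\
\Delta\theta&=h^4\partial_I\cM(0,I)+r,\qquad |r|\le C_0|b_1|h^6(1+|t_1|)/\om+o(h^6).\label{dth}
\end{align}
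Here $X_P$ stands for its $w$-component, and $\Phi$ is the fundamental matrix of $DX_{K_0}(w^0(t))$ with $\Phi(0)=1$. Thus $|\Phi(t)^{-1}|\le e^{L|t|}$.

We treat $S^-$; the case of $S^+$ is symmetric. Denote the struck solution by $(z^1,y^1)$. Use the weight $\vp=e^{-\lambda\tau}e^{\lambda|t+\tau|}$, which equals $e^{\lambda t}$ for $t\ge-\tau$. For the same input $z^0$, the struck and quiet outputs of Lemma \ref{st} differ by at most $Ce^{-\lambda|t|}\le C\vp$, by (H). The contraction estimate and Gronwall's inequality then give
$$|z^1-z^0|\le\Xi h^4\vp,\qquad|y^1-y^0|\le C\vp,\qquad|w^1-w^0|\le\Xi h^6\vp .$$
Put $\mathsf d=y^1-y^0-(\gamma(t-t_1)-y_s)$. By Lemma \ref{st}, $\mathsf d=O(h^2)$. For $t\le-\log(1/h)$, all three curves are within $O(h^\lambda)$ of $y_s$, so $\dot{\mathsf d}=\mathsf A\mathsf d+O(h^\lambda\vp)$. By (H), $|\mathsf d|\le Ch^\lambda\vp$ for all $t\le0$. Duhamel's formula for $w^1-w^0$ now yields the part of (\ref{dw}) over $[-\tau,0]$, with error $O(\Xi h^{6+\lambda})$.

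For the clock we use $y^1=\gamma(t-t^*)+O(h^4)$ and $y^0=y_s+O(h^4)$. Equation (\ref{mel}) reads
$$\om\,\partial_\theta\cM(\om(t^*-t_1),I)=h^2b_1J+o(h^2),\qquad|J|\le2\pi .$$
Here $J$ is the limiting Melnikov integral of $\cos(x_y-x_*)$ along $\varphi^tw$. It is the same for $S^-$ and $S^+$, so their times $t^*$ agree up to $o(h^2)$. Duhamel's formula, whose kernel now grows only linearly, gives
$$\Delta c=h^4X_{\cM\circ\varphi_c^{t^*}}+o(h^6).$$
The $\theta$-component of this field is $\partial_I\cM+\om't^*\partial_\theta\cM$, evaluated at $(\om(t^*-t_1),I)$. By evenness, the first term is $\partial_I\cM(0,I)+O(h^4)$. For large $E_c$ we have $|\om'|\le2$. This proves (\ref{dth}).

\paragraph{Step 5: reachable sets.} Center the $k$th window at $(2k+1)\tau$. Let $\cR_0$ be the product of $\cU$ and the set of positive rotations with energy within $1$ of $E_c$. Let $\cR_{k+1}$ consist of the $z$-values at time $(2k+2)\tau$ of the solutions which start in $\cR_k$ at time $2k\tau$. Struck solutions are allowed only if $H_\Gamma<E+1$ at the start. We use $k\le h^{-13/2}$.

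In a quiet window, $K_0+h^6P(\cdot,y_s)$ changes by $O(h^{10}\tau)$. In a struck window it changes by $o(1)$. Hence $H_\Gamma\le E+2$ along all chains. The function $K-h^{10}R$ changes by $o(1)$ along a whole chain, so the energy of the clock stays within $C_0$ of $E_c$. These bounds define $\cK$. With $\om_c=\sqrt{2E_c}$, the allowed region for the clock has area at most $C_0/\om_c$.

By Step 3, $|\cR_{k+1}|\ge(1-\Xi h^8)|\cR_k|$, where $|\cdot|$ is volume. The volumes are bounded, so for some $k$ we have $|\cR_{k+1}|-|\cR_k|\le Ch^{13/2}$. Fix this window. Let $\cA$ be the set of central values of its quiet solutions which start in $\cR_k$. Let $\cA'$ be the same set for those which end in $\cR_{k+1}$. Then
$$\cA\subset\cA',\qquad|\cA'\setminus\cA|=o(h^6).$$
The chains with no strikes show that $\cA\cap\{H_\Gamma<E\}$ has volume at least $1/(C_0\om_c)$.

\paragraph{Step 6: an inequality.} Fix $s\in\R$ and a smooth $\psi(w)\ge0$ with compact support in $\mathcal O=\{H_\Gamma<E\}$. Take a partition of unity $\chi_1(\theta)+\chi_2(\theta)=1$ subordinate to two proper arcs. For large $E_c$, choose over each arc a smooth branch $t_1(c)$ within $C_0(1+|s|)/\om_c$ of $s$.

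Fix an arc and a loop, and let $\Psi=\chi_j\psi$. For $z$ over the arc, let $\mathsf kz$ be the central value of the quiet solution which ends where the struck solution defining $S^-z$ ends. Then $S^-=S^+\circ\mathsf k$. The map $\mathsf k$ is injective, has Jacobian $1+o(h^6)$, and sends the points of $\cA$ with $w\in\mathcal O$ into $\cA'$. Therefore
\begin{equation}\label{ineq}
\int_\cA\Psi\circ S^-\le\int_{\cA'}\Psi\circ S^++o(h^6)\le\int_\cA\Psi\circ S^++o(h^6).
\end{equation}
Expand (\ref{ineq}) by Taylor's formula, using (\ref{dw}) and (\ref{dth}). The quadratic terms are $O(\Xi h^8)$. On summing over the two arcs, the terms of order $h^4$ cancel, because $\chi_1'+\chi_2'=0$.

The integral in (\ref{dw}) need not converge as $\tau\to\infty$, since $L$ may exceed $\kappa$. We cure this by combining the two loops. As $t\to-\infty$,
$$\gamma_\pm(t)=y_s\pm A_\pm e^{\kappa t}\mathsf v+O(e^{2\kappa t}),\qquad A_\pm>0,\quad A_+/A_-\to1\ \ (h\to0).$$
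By reversibility the same coefficients govern $t\to+\infty$. Average the inequalities for the two loops with weights proportional to $1/A_\pm$. The bracket in (\ref{dw}) becomes $O(e^{-2\kappa|t|})$, and $2\kappa>L$. By dominated convergence, the averaged integral tends to $b_1X_{M\circ\varphi^{t_1}}$, where
$$M=\int_\R2\sech^2t\;(\cos x_*)\circ\varphi^t\,dt\in C^1 .$$
Let $f_h(w)$ be $\om_c$ times the area of $\{c:(w,c)\in\cA\}$. Then $0\le f_h\le C_0$ and $\int_{\mathcal O}f_h\ge1/C_0$. We have shown that
\begin{equation}\label{lim}
\limsup_{E_c\to\infty}\ \limsup_{h\to0}\ {\rm sgn}(b_1)\int f_h\,d\psi(X_{M\circ\varphi^s})\le0 .
\end{equation}

\paragraph{Step 7: the limiting density is constant.} Suppose that the lemma is false. Then for every $E_c$ there are an admissible family and a sequence $h\to0$ for which no chain leads from $\cU$ to $\cV$. Take weak-$*$ limits of $f_h$ along subsequences, first as $h\to0$ and then as $E_c\to\infty$, keeping the sign of $b_1$ fixed. We obtain a bounded $f\ge0$ with $\int_{\mathcal O}f>0$. By (\ref{lim}), the quantity
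$$\cL_s(\psi)=\int f\,d\psi(X_{M\circ\varphi^s})$$
has one sign for all $s$ and all $\psi\ge0$.

For $\psi=\chi(H_\Gamma)\ge0$, it is the $s$-derivative of the bounded function $-\int f\chi'(H_\Gamma)\,M\circ\varphi^s$. So it is integrable over $s\in\R$. If $\chi(H_\Gamma)=1$ on the support of another test function $\psi$, then $|\cL_s(\psi)|\le\|\psi\|\,|\cL_s(\chi(H_\Gamma))|$.

Let $F$ be a weak-$*$ limit of $f\circ\varphi^{-s_k}$, with $s_k\to+\infty$. Since $\cL_{s+s_k}(\psi\circ\varphi^{s_k})\to0$ in $L^1_{\rm loc}(ds)$, we get $\int F\,d\psi(X_{M\circ\varphi^s})=0$ for all $s$ and $\psi$. In other words,
$$\sech^2*\,\mathsf g=0,\qquad\text{where}\quad\mathsf g(t)=\int F\,d\psi(X_{(\cos x_*)\circ\varphi^t})=O(e^{L|t|}).$$
The reciprocal of the Fourier transform of $\sech^2$ is the entire function $\sinh(\pi\om/2)/(\pi\om)$. So every Gaussian is the convolution of $\sech^2$ with a function decaying faster than any exponential. Since $L<2$, it follows that all Gaussian averages of $\mathsf g$ vanish. Thus $\mathsf g=0$.

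Let $\mathfrak a$ be the set of smooth functions $\phi$ such that $X_{\phi\circ\varphi^t}F=0$ in $\mathcal O$, as a distribution, for all $t$. It is closed under linear combinations, products, Poisson brackets and $\{\cdot,H_\Gamma\}$. It contains $\cos x_*$. Call a site $i$ \emph{good} if $\partial_{p_i}(F\circ\varphi^t)=0$ for all $t$. As $F$ is bounded, it is enough to check this off a closed null set of angles. Thus $*$ is good.

If $i$ is good, then $\mathfrak a$ contains all functions of $x_i$. Bracketing with $H_\Gamma$ shows that it contains $p_i$, and then $\sum_{j\sim i}\sin(x_j-x_i)$; here $\eps\ne0$ is used. Bracketing this sum with $p_i$ and multiplying by $e^{\mathrm ix_i}$, we find that the complexification of $\mathfrak a$ contains $\Sigma_1$, where
$$\Sigma_k=\textstyle\sum_{j\sim i}e^{\mathrm ikx_j}.$$
Since $\{\{\Sigma_k,H_\Gamma\},\Sigma_1\}=\pm k\Sigma_{k+1}$, it contains all $\Sigma_k$, $k\ge1$. By Vandermonde's formula, their vector fields span the $\partial_{p_j}$, $j\sim i$, wherever the angles $x_j$ are distinct. So the neighbors of $i$ are good.

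Hence all sites are good, and all derivatives of $F$ vanish. The set $\mathcal O$ is connected and invariant, so $F$ is a positive constant.

Take a ball $\cV'$ with closure in $\cV$. For large $k$, the function $f$ has positive mass on $\varphi^{-s_k}\cV'$. The same is then true of some $f_h$ in our sequences, with $h$ arbitrarily small. Follow a chain to the corresponding point of $\cA$, and continue along the quiet solution for the time $s_k$. It ends in $\cV$, which is a contradiction.

For finitely many pairs of balls, apply the pigeonhole argument of Step 5 to the sum of the volumes, and take common subsequences. The window and the time $s_k$ are then the same for all pairs. \qed

\section{The control Lemma.}

Let $\om_0=\sqrt{|\eps|}$. By the \emph{band} we mean the set $\om_0/2<|\om|<3\om_0/2$. Given $\nu>0$, put $s_k=k\pi/\nu$, the center of $I_k$.

\begin{lem}\label{co}
Let $0<|\eps|<1/30d$ and let $\cK$ be compact. There are $\nu>0$, $n=50m$, $C_1$, and real Schwartz functions $u_0,\dots,u_J$ with spectra in the band, with the following property. On each of finitely many consecutive intervals $I_k$, let the coefficients of (\ref{lin}) come from an orbit of $\varphi^t$ meeting $\cK$. If $\|v\|\le1/C_1$, then there are \emph{signals}
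$$u^o(t)=\textstyle\sum_{k,j}\kappa^o_{kj}\,u_j(t-s_k),\qquad|\kappa^o_{kj}|\le1,$$
and a solution of (\ref{lin}) with $\|Y\|\le1$. Both depend linearly on $v$.
\end{lem}

\noindent{\bf Proof.} We may assume that $\cK$ is invariant. Along any orbit, neither $\cos x_i$ nor $\cos(x_i-x_j)$, $j\sim i$, vanishes identically. In the first case $|\sin x_i|=1$. In the second case $\sin^2x_i+\sin^2x_j=1$, and $\ddot x_i=\ddot x_j$ gives $|\sin x_i-\sin x_j|\le4d|\eps|$, so $|\sin x_i|>1/2$. In both cases $\ddot x_i$ keeps its sign and stays away from zero, which contradicts conservation of energy.

Consider a solution of the adjoint of the homogeneous system (\ref{lin}) along one orbit. It is analytic in $t$. Suppose that all its $\zeta_2^o$-components vanish to infinite order at one moment. Then they vanish identically, and so do the $\zeta_1^o$-components. The $\xi$-component corresponds, through the symplectic form, to a solution $\delta z$ of the variational equation. It satisfies $\cos x_o\,\delta x_o\equiv0$, so $\delta x_o\equiv0$ at all ports, including the clock.

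Suppose that $\delta x\equiv0$ at all core sites with first coordinate at least $s$. A core site $j$ with first coordinate $s-1$ is either a port or the left neighbor of a core site $i$. In the second case the equation at $i$ reduces to $\cos(x_j-x_i)\,\delta x_j\equiv0$. By descending induction, $\delta z\equiv0$.

By compactness, a finite even order $J$ of vanishing already suffices. Let $\Psi(t',t)$ be the propagator of the homogeneous system. By duality, the vectors
\begin{equation}\label{jets}
\partial_t^j\big[\Psi(t',t)\,\partial_{\zeta_2^o}\big]_{t=t'},\qquad0\le j\le J,\quad o\text{ a port},
\end{equation}
span the state space, uniformly over $\cK$.

Choose $\nu$ with $(J+2)\nu<\om_0/2$. Let $\chi_0$ be a real Schwartz function with spectrum in $[-\nu,\nu]$ and $\chi_0(0)=1$. Put
$$\chi(t)=\cos(\om_0t)\,\frac{\sin\nu t}{\nu t}\,\chi_0(t),$$
so that $\chi(0)=1$ and $\chi(s_k)=0$ for $k\ne0$. For even $n$, define $u_j$ by
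$$\cos^n(\nu t)\,u_j(t)=(-1)^j\,\partial_t^j\big[c_n\cos^{n+J}(\nu t)\,\chi(t)\big],\qquad c_n^{-1}=\int_{I_0}\cos^{n+J}\nu t\,dt .$$
The spectrum of $u_j$ lies within $(J+2)\nu$ of $\pm\om_0$, hence in the band.

We require $Y=0$ at the ends of all the intervals. This means that, for each $k$,
$$\sum_o\int_{I_k}\Psi(s_k,t)\,\partial_{\zeta_2^o}\,\cos^n(\nu t)\,u^o(t)\,dt=-\int_{I_k}\Psi(s_k,t)\,v(t)\,dt .$$
Integrate by parts on the left; the boundary terms vanish. The function $c_n\cos^{n+J}\nu t$ is an approximate identity on each $I_k$, and $\chi$ decays rapidly. So as $n\to\infty$ the left side, as an operator on $(\kappa^o_{kj})\in\ell^\infty$, converges in norm to the block diagonal operator with columns (\ref{jets}). The convergence is uniform in the orbits and in the number of intervals. The limit has a uniformly bounded right inverse, and hence so does the operator for large $n$. Fix such an $n$. Then the coefficients $\kappa^o_{kj}$ and the solution $Y$ are bounded by a constant times $\|v\|$. \qed

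\section{The transmitter Lemma.}\label{str}

After the first averaging, a transmitter is a chain of rotors without gravity. Let $r_b=x_{b+1}-x_b$. The first $\ell=5n+2$ springs form the \emph{modulator}, and the sites from $\ell+1$ on form the \emph{line}.

For $3n<b\le4n$ we pair the spring $b$ with $b'=b+n+1$, and put $\phi_b=r_b+r_{b'}$. The unpaired springs of the modulator are $1,\dots,3n$, $4n+1$ and $\ell$. In the second averaging we take $a_1=0$ and $a_{b+1}-a_b=\alpha_b$. We set $\alpha_b=0$ on the line, and require
\begin{equation}\label{sp}
\alpha_{b'}=-\alpha_b,\qquad\alpha_1+\dots+\alpha_\ell=0 .
\end{equation}
There are to be no other rational relations among the speeds of the modulators and the spacers.

\begin{lem}\label{tr}
Let $\nu,n,u_j$ be as in Lemma \ref{co}, and let $\delta>0$. The $\alpha_b$ can be chosen so that, for large $\Om$, there are $\sigma_1\in[h^{601},h^{599}]$ and an orbit $\bar g$ of $\Zt$, with $\bar x_1=o(1)$ on $[0,h^{-7}]$, having the following property.

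Let $u$ be a signal with $|s_k|\le2h^{-7}$ in all its terms. Let $\zeta_1,\zeta_2,e$ be continuous, with $\|\zeta_i\|\le1$ and $\|e\|\le W^{-1}$. Prescribe $(x_1,p_1)=(\bar x_1,\bar p_1)+\sigma_1(\zeta_1,\zeta_2)$. Then the remaining equations of $\dot g=X_{\Zt}(g)+e$ have a solution, depending continuously on the data, such that on $[0,h^{-7}]$:
\begin{enumerate}
\item[(i)] The $(x_1,p_1)$-component of $\sigma_1^{-1}\big(X_{\Zt}(g)-X_{\Zt}(\bar g)\big)$ is within $\delta$ of $(\zeta_2,\cos^n(\nu t)\,u(t))$.
\item[(ii)] Replacing $\bar g$ by $g$ changes the $(z,y)$-component of $X_{\Zr}$ by
$$-\tfrac{\eps^2}2\,\sigma_1\zeta_1\cos(x_o+\bar x_1)\,\partial_{p_o}+O(\sigma_1\Om^{-2}).$$
\end{enumerate}
\end{lem}

\noindent{\bf Proof.}

\paragraph{Sizes of the terms.} By (\ref{sp}), the modulator part of a slow harmonic is
$$k_0(r_1+\dots+r_\ell)+\textstyle\sum_bk_b\phi_b .$$
In particular, the normal form conserves $p_2,\dots,p_{3n}$. Lemma \ref{av}(a) gives three estimates for the terms of $\Zt$.
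\begin{enumerate}
\item[(A)] If some $k_b$ or $k_0$ is nonzero, the family contains a paired couple and all the springs between them. The term is $O(\Om^{-2n})=O(h^{100})$.
\item[(B)] If $k_0\ne0$, the family contains all $\ell$ springs. The term is $O(\Om^{-10n-2})$. Only these terms depend on $x_1$.
\item[(C)] If $k_0=0$ and the family contains site $1$ and a site beyond $3n$, it contains each of the first $3n$ springs at least twice. The term is $O(\Om^{-12n+2})$.
\end{enumerate}
The other terms which contain site $1$ depend only on $p_1,\dots,p_{3n}$. The same classification applies to $\Zr$. There, the extra factor from (\ref{rel}) gains $\Om^{-2}$ in (B) and (C) and allows a dependence on $x_1$.

\paragraph{The leading term.} No sum $\sum\pm r_b$ over a proper subpath of the modulator is slow. Indeed, such a subpath misses spring $1$ or spring $\ell$, so $k_0=0$. It must then miss spring $4n+1$, so it contains no pair.

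We may therefore use (\ref{chain}). In its slow harmonics all unpaired springs have the same sign, and so do the two members of each pair. Fix the unpaired $\alpha_b$ and let the paired ones be small. Each divisor in (\ref{chain}) then tends to a nonzero limit which does not depend on the signs. Thus the terms (B) exert on site $1$ the force
\begin{equation}\label{force}
\rho\Big[\sin\Big(x_{\ell+1}-x_1-\sum\phi_b\Big)\prod\cos\phi_b+\mathcal E\Big],\qquad|\rho|\asymp\Om^{-10n-2}=h^{500}\Om^{-2}.
\end{equation}
Up to $o(1)$, the error $\mathcal E$ is a function of $x_1,\dots,x_{\ell+1}$, and its $C^1$ norm can be made as small as we wish by the choice of the paired speeds. The $p$-derivatives of the terms (B) are $o(\rho)$. Choose $\eta=\pm h^{100}$ so that $\sigma_1=\rho\eta>0$.

\paragraph{The orbit $\bar g$.} Let $Z^0$ be $\Zt$ without the terms (A). It depends only on the momenta and on the strains $r_b$ of the line. Put all these strains equal to $0$ if $\eps>0$, and to $\pi$ if $\eps<0$. By evenness this is a critical point in the strains.

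By the implicit function theorem we can choose momenta for which the line and site $1$ are at rest and $\dot\phi_b=(-1)^b\nu$. These conditions are compatible because $n$ is even. With $x_1=\dots=x_{\ell+1}=0$ initially, this is an orbit $g^0$ of $Z^0$. Along it $\sum\phi_b=0$ and $\prod\cos\phi_b=\cos^n\nu t$.

Use as coordinates the angles $x_1,\dots,x_{\ell+1}$, the strains of the line and all momenta, with the Euclidean norm. In the linearization about $g^0$, the momenta $p_1,\dots,p_\ell$ are constant. They force a system on the line which conserves a uniformly positive definite quadratic form. The angles are obtained by integration. So the propagator is $O(1+t^2)$, uniformly in the length of the line.

Let $\bar g$ be the orbit of $\Zt$ with the same initial point. By (A) and Duhamel's formula,
$$|\bar g-g^0|=O(h^{100}h^{-21})=O(h^{79})\qquad\text{for }0\le t\le h^{-7}.$$

\paragraph{Waves.} Extend the line to infinity for a moment. For $\om$ in the band, define $k$ by $\om^2=4|\eps|\sin^2(k/2)$. The harmonic chain with a free end has the solution
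$$x_{\ell+1+j}=e^{\mathrm i\om t}\cos\big(k(j+\tfrac12)\big)/\cos(k/2).$$
With $\delta p_1=\dots=\delta p_\ell=0$, our linearization differs from this chain by $O(\Om^{-2})$ in a bounded number of entries.

The harmonic chain, forced with frequency $\om$ at finitely many sites, can be solved by recursion from the left. Beyond those sites the solution is a combination of $e^{\pm\mathrm ikj}$. A finite dimensional Neumann series therefore gives a solution of our linearization of the same form. Its coefficients are $o(1)$-close to the harmonic ones, with all derivatives in $\om$. The modulator angles are found by dividing their velocities by $\mathrm i\om$.

Superpose these solutions with the Fourier transform of $u$. We obtain a real linear solution $\hat g(t)$ with
$$\hat x_{\ell+1}=u+o(1),\qquad\hat x_i=o(1)\quad(i\le\ell).$$
It is a sum of $O(h^{-7})$ wave packets of bounded norm, so $|\hat g|=O(h^{-7})$. At a fixed site each packet decays rapidly in time, so $\hat g$ is bounded at the sites involved in the averaging. By nonstationary phase, for $|t|\le h^{-7}$ it is smaller than any power of $h$ at distance $h^{-8}$. We may therefore cut it off at the end of the finite line.

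\paragraph{Conclusion.} Start the coordinates other than $x_1,p_1$ at $\bar g(0)+\eta\hat g(0)$, and put $\Delta=g-\bar g-\eta\hat g$ in these coordinates. As long as $|\Delta|\le|\eta|$, the function $\Delta$ satisfies the linearization about $g^0$ with forcing
$$O\big((h^{79}+|\eta|h^{-7})\,|\eta|h^{-7}+\sigma_1+W^{-1}\big)=O(h^{72}|\eta|).$$
Duhamel's formula gives $|\Delta|=O(h^{51}|\eta|)$ on the whole interval. Also $p_2,\dots,p_{3n}$ differ from their values on $\bar g$ by at most $h^{-7}W^{-1}$.

Subtract the values of (\ref{force}) on $g$ and on $\bar g$. The result is $\sigma_1\cos^n(\nu t)\,u(t)$, up to an error which is less than $\delta\sigma_1$ if $\mathcal E$ is small enough. By (B) and (C), the change of $\partial_{p_1}\Zt$ is
$$(1+o(1))\,\sigma_1\zeta_2+o(\rho)\,O(\eta)+O(h^{-7}W^{-1})=\sigma_1(\zeta_2+o(1)).$$
This proves (i).

In $\Zr$, the bare potential (\ref{rel}) gives the main term of (ii). The other terms are $O(\Om^{-2})$. Those which see the transmitter only through $x_1,p_1,\dots,p_{3n}$ change by $O(\Om^{-2}\sigma_1)$. The rest are of type (B) or (C), so they change by $O(\Om^{-2}\rho\eta)$. This proves (ii). \qed

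\end{document}
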